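\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\epsilon}
\newcommand{\cmax}{c_{\max}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A Simple Nearly-linear Time Algorithm for Submodular Knapsack}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ene and Nguyen proved that a monotone submodular function can be maximized under a knapsack constraint to within a factor $1-1/e-\eps$ in nearly-linear time, for every fixed $\eps>0$. We give a short, self-contained proof of their theorem. The algorithm is deterministic and needs $(1/\eps)^{O(1/\eps^3)}\, n\log n$ function evaluations and arithmetic operations, which slightly improves the original bounds. The simplification comes from splitting the optimal solution by cost instead of by value, and from scanning the items in order of increasing cost. With the right guesses, every set that the algorithm maintains is feasible, so there is no rounding step.
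\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $V$ be a set of $n$ items. A function $f\colon 2^V\to\R_{\ge0}$ is \emph{submodular} if $f(A\cup B)+f(A\cap B)\le f(A)+f(B)$ for all $A,B\subseteq V$, and \emph{monotone} if $f(A)\le f(B)$ whenever $A\subseteq B$. Such functions model diminishing returns in tasks such as coverage, summarization and sensor placement. When the items have costs and the total cost must stay within a budget, we obtain submodular maximization under a knapsack constraint. No algorithm making polynomially many evaluations of $f$ guarantees a constant ratio better than $1-1/e$, even for equal costs~\cite{NW78}.

Ene and Nguyen~\cite{EN19} showed that one can come within $\eps$ of this ratio with $(1/\eps)^{O(1/\eps^4)}n\log n$ evaluations and $(1/\eps)^{O(1/\eps^4)}n\log^2 n$ arithmetic operations. Their algorithm interleaves three selection procedures to optimize the multilinear extension of $f$, and then applies a tailored swap rounding. In this paper we give a much shorter proof of the following statement, which implies theirs.

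\begin{theorem}
\label{thm:main}
For every $\eps\in(0,1/2]$, a deterministic algorithm finds a $(1-1/e-\eps)$-approximate maximizer of a monotone submodular function under a knapsack constraint with $(1/\eps)^{O(1/\eps^3)}\,n\log n$ function evaluations and arithmetic operations.
\end{theorem}

As in~\cite{EN19}, the function is given by a value oracle, and the dependence on $\eps$ makes the result a theoretical one. The ratio $1-1/e$ was first attained by Sviridenko~\cite{Svi04}, who enumerates three items and runs Density Greedy, in $O(n^5)$ time. Feldman, Nutov and Shoham~\cite{FNS} and Kulik, Schwartz and Shachnai~\cite{KSS} showed that two items suffice. With a loss of $\eps$ in the ratio, this takes $\tilde O(n^3/\eps)$ time~\cite{FNS}. Badanidiyuru and Vondr\'ak~\cite{BV14} proposed enumerating marginal values instead of items; see~\cite{EN19} for a discussion of gaps in their analysis. The weaker ratio $1/2-\eps$ is attained in nearly-linear time by Yaroslavtsev, Zhou and Avdiukhin~\cite{YZA}, and in linear time by Li, Feldman, Kazemi and Karbasi~\cite{LFKK}. To our knowledge, the argument of~\cite{EN19} is the only earlier proof that $1-1/e-\eps$ is achievable in nearly-linear time.

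\subsection{Our techniques}
\label{sec:techniques}

We keep the outline of~\cite{BV14,EN19}. An optimal solution $\OPT$ is split into a constant number of distinguished items and a remainder, and the algorithm runs in $\ell=O(1/\eps)$ phases. Three ingredients come from earlier work.
\begin{enumerate}
\item To compete with a distinguished item, guess its marginal value and take the cheapest item whose marginal value is at least the guess. This is due to Badanidiyuru and Vondr\'ak~\cite{BV14}.
\item To compete with the remainder, add items \emph{integrally} until a guessed gain is reached. The solution then involves so little randomness that expectations can be computed exactly. This is due to Ene and Nguyen~\cite{EN19}.
\item Give each distinguished item a slot, and let the slot keep only the item proposed for it in one random phase. This is the device of the \textsc{TabularGreedy} algorithm of Golovin, Krause and Streeter~\cite{GKS} for partition matroids. We track the expected value of this very distribution, so nothing needs to be rounded, and it does not matter if two slots hold the same item.
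\end{enumerate}

The real difficulty is in the second ingredient. The cost of the remainder is unknown, and the last item added in a phase may be very expensive. In~\cite{EN19} the distinguished items are the most \emph{valuable} ones, and the cost of the last item is bounded indirectly, through its value and its density. This requires an additional family of guesses, an additional stage, a filtering step, and a proof that the filtering does not harm lazy Density Greedy.

Our contribution is to replace all of this by two observations. First, a threshold scan that visits the items \emph{in order of increasing cost} reaches its target before it moves past the last item of the remainder. It therefore overshoots by at most the cost of one item of the remainder (Lemma~\ref{lem:cover}). Second, if the distinguished items are the most \emph{expensive} ones, then deleting any $\ell$ of them pays for the overshoot in all $\ell$ phases. Among $\ell^2$ items, some $\ell$ can be deleted at little loss (Lemma~\ref{lem:reference}).

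\section{The algorithm}
\label{sec:algorithm}

Each item $u$ has a cost $c_u\ge0$. We write $c(X)=\sum_{u\in X}c_u$ and $\cmax(X)=\max_{u\in X}c_u$, with $\cmax(\emptyset)=0$. We scale the budget to $1$, discard the items that cost more than $1$, and shift $f$ so that $f(\emptyset)=0$. A set is \emph{feasible} if its cost is at most $1$, and $\OPT$ is a fixed feasible set of maximum value. Let $f(X\mid A)=f(A\cup X)-f(A)$. We use two standard properties of monotone submodular functions:
\begin{equation}
\label{eq:sub}
f(X\mid A)\ge f(X\mid A')\ \text{ if } A\subseteq A',
\qquad\qquad
f(X\cup Y\mid A)\le f(X\mid A)+f(Y\mid A).
\end{equation}
Throughout, $\ell=\lceil 5/\eps\rceil$ and $[\ell]=\{1,\dots,\ell\}$.

We need a rough estimate of $f(\OPT)$ and, for the analysis only, a reference solution that leaves some room in the knapsack. Appendix~\ref{app:omitted} proves both lemmas in a few lines.

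\begin{lemma}[\cite{LFKK}]
\label{lem:estimate}
A number $M$ with $M\le f(\OPT)\le 8M$ can be computed with $O(n)$ evaluations and arithmetic operations.
\end{lemma}

\begin{lemma}
\label{lem:reference}
There is a set $O=O_0\cup O_1\cup\dots\cup O_k$ with $0\le k<\ell^2$, where the parts are disjoint and $O_1,\dots,O_k$ are singletons, such that
\[
f(O)\ge(1-1/\ell)\,f(\OPT)
\qquad\text{and}\qquad
c(O)+\ell\cdot\cmax(O_0)\le1 .
\]
\end{lemma}

If $M=0$, the empty set is optimal. We therefore assume $M>0$ and put $\delta=M/\ell^3$. The whole procedure is Algorithm~\ref{alg:main}.

\smallskip
{\bf Guessed values.} We try every $k<\ell^2$ and every table of values $v_{p,i}\in\{0,\delta,2\delta,\dots,8M\}$, where $p\in[\ell]$ and $0\le i\le k$. The entry $v_{p,i}$ stands for the marginal value of $O_i$ in phase $p$.

\smallskip
{\bf The random solution.} For each guess we maintain a set $R_\chi$ for every $\chi\in[\ell]^k$ (a single set if $k=0$). The coordinate $\chi_i$ is the phase in which slot $i$ is filled. All expectations are over a uniformly random $\chi$, and the algorithm computes them exactly by averaging. Marginal values are measured by
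\[
g(X)=\E\big[f(X\mid R_\chi)\big].
\]
This function is monotone and submodular, being an average of such functions, and $g(\emptyset)=0$. Phase $p$ consists of the steps $(p,0),(p,1),\dots,(p,k)$. Within a step, $g$ always refers to the sets as they were at the start of the step.

\smallskip
{\bf The covering stage of phase $p$.} Step $(p,0)$ finds a cheap set $B$ with $g(B)\ge v_{p,0}/(\ell+2)$ and adds it to every $R_\chi$. The set is found by Algorithm~\ref{alg:cover}, in which $b$ is a guess for $c(O_0)$.

\smallskip
{\bf The slot stage of phase $p$.} For $i\ge1$, step $(p,i)$ finds a cheapest item $a$ with $g(\{a\})\ge v_{p,i}$ and adds it to the sets $R_\chi$ with $\chi_i=p$.

\begin{algorithm}[t]
\caption{$\textsc{Knapsack}(f,\eps)$}
\label{alg:main}
\begin{algorithmic}[1]
\State Compute $M$, and sort $V$ by non-decreasing cost, breaking ties once and for all
\For{every $k\in\{0,\dots,\ell^2-1\}$ and every table $\{v_{p,i}\}$}
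  \State $R_\chi\gets\emptyset$ for all $\chi\in[\ell]^k$
  \For{$p=1,\dots,\ell$}
    \State $B\gets\textsc{Cover}\big(g,\ v_{p,0}/(\ell+2)\big)$ \Comment{step $(p,0)$}
    \State Add $B$ to every $R_\chi$
    \For{$i=1,\dots,k$} \Comment{step $(p,i)$}
      \State $a\gets$ a cheapest item with $g(\{a\})\ge v_{p,i}$ (skip the step if there is none)
      \State Add $a$ to every $R_\chi$ with $\chi_i=p$
    \EndFor
  \EndFor
  \State Record those sets $R_\chi$ that are feasible
\EndFor
\State \Return a recorded set of maximum value
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{$\textsc{Cover}(g,w)$}
\label{alg:cover}
\begin{algorithmic}[1]
\If{$w=0$ or $g(V)<w$}
  \State \Return $\emptyset$
\EndIf
\State Let $P$ be the shortest prefix of $V$ with $g(P)\ge w$, and make $P$ a candidate
\For{every integer $j\ge0$ with $(1+1/\ell)^j\le n\ell$}
  \State $b\gets(1+1/\ell)^j\,\cmax(P)$, \quad $B\gets\emptyset$
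  \For{$u\in V$ in sorted order}
    \If{$b\cdot g(\{u\}\mid B)\ge \ell w\, c_u$}
      \State $B\gets B\cup\{u\}$
    \EndIf
    \If{$g(B)\ge w$}
      \State Make $B$ a candidate and stop this scan
    \EndIf
  \EndFor
\EndFor
\State \Return a cheapest candidate
\end{algorithmic}
\end{algorithm}

\section{Analysis of the running time}
\label{sec:time}

Computing $M$ and sorting take $O(n\log n)$ time. There are at most $\ell^2(8\ell^3+1)^{\ell^3}=\ell^{O(\ell^3)}$ guesses, and each leads to at most $\ell^3$ steps. A step makes $O(\ell\log(n\ell))$ passes over $V$, and a pass evaluates $g$ at $O(n)$ sets. An evaluation of $g$ takes $O(\ell^k)=\ell^{O(\ell^2)}$ evaluations of $f$ and arithmetic operations, and the same bound covers inserting an item into the sets $R_\chi$. The total is $\ell^{O(\ell^3)}\,n\log n=(1/\eps)^{O(1/\eps^3)}\,n\log n$.

\section{Analysis of the random solution}
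\label{sec:random}

Fix $k$ and $O=O_0\cup\dots\cup O_k$ as in Lemma~\ref{lem:reference}. The goal of this section is the following guarantee.

\begin{theorem}
\label{thm:random}
For this $k$ and a suitable table $\{v_{p,i}\}$, the sets obtained after phase $\ell$ satisfy
\begin{enumerate}[$(1)$]
\item $\E[f(R_\chi)]\ge(1-1/e-\eps)\,f(\OPT)$;
\item $c(R_\chi)\le c(O)+\ell\cdot\cmax(O_0)$ for every $\chi$.
\end{enumerate}
\end{theorem}

We treat the two stages in turn, starting with the covering stage.

\begin{lemma}
\label{lem:cover}
Let $g$ be monotone and submodular with $g(\emptyset)=0$, let $w\ge0$, and let $T\subseteq V$ satisfy $g(T)\ge(\ell+2)w$. Then $\textsc{Cover}(g,w)$ returns a set $B$ with
\[
g(B)\ge w\qquad\text{and}\qquad c(B)\le c(T)/\ell+\cmax(T).
\]
\end{lemma}
\begin{proof}
The case $w=0$ is trivial, so let $w>0$. Then $T\ne\emptyset$ and $g(V)\ge w$. Every candidate has value at least $w$, so it suffices to exhibit one that meets the cost bound.

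Let $t$ be the last item of $T$ in the sorted order, and let $\tau=\cmax(P)$. The prefix ending at $t$ contains $T$, so its value is at least $w$ and it contains $P$. Hence $\tau\le c_t\le c(T)$. If $c(T)\ge n\ell\tau$, then $c(P)\le n\tau\le c(T)/\ell$ and we are done. Otherwise $\tau\le c(T)<n\ell\tau$, so one of the scans uses a value $b>0$ with
\[
b\le c(T)\le(1+1/\ell)\,b .
\]

This scan stops at $t$ or earlier. If it did not, its set $B$ just after processing $t$ would have $g(B)<w$, and every item of $T\setminus B$ would have been rejected. By~\eqref{eq:sub}, this gives the contradiction
\[
g(T)\le g(B)+\sum_{u\in T\setminus B}g(\{u\}\mid B)<w+\frac{\ell w}{b}\,c(T)\le(\ell+2)w .
\]
So the scan produces a candidate $B'\cup\{z\}$ whose last item $z$ has $c_z\le c_t=\cmax(T)$. The scan did not stop at $B'$, and each item of $B'$ passed the threshold test, so $w>g(B')\ge\ell w\,c(B')/b$. Therefore $c(B')<b/\ell\le c(T)/\ell$.
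\end{proof}

Next we bound the gain in the slot stage.

\begin{lemma}
\label{lem:slot}
If step $(p,i)$ with $i\ge1$ selects the item $a$, then it increases $\E[f(R_\chi)]$ by at least $g(\{a\})/\ell$.
\end{lemma}
\begin{proof}
Consider the sets at the start of the step. Let $Q_\chi\subseteq R_\chi$ be the union of the items and sets given to $R_\chi$ by the earlier steps $(q,j)$ with $j\ne i$. Then $Q_\chi$ does not depend on the coordinate $\chi_i$. Moreover, $Q_\chi=R_\chi$ when $\chi_i=p$, since the steps $(q,i)$ with $q<p$ do not touch such a set. By independence and~\eqref{eq:sub}, the increase is
\[
\E\big[\mathbf{1}_{\chi_i=p}\cdot f(\{a\}\mid Q_\chi)\big]
=\frac1\ell\,\E\big[f(\{a\}\mid Q_\chi)\big]
\ge\frac1\ell\,\E\big[f(\{a\}\mid R_\chi)\big]
=\frac{g(\{a\})}{\ell}.\qedhere
\]
\end{proof}

It remains to choose the table and add up the steps.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
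We define the entries in the order in which they are used. The function $g$ of step $(p,i)$ is determined by the earlier entries, and we let $v_{p,i}$ be $g(O_i)$ rounded down to a multiple of $\delta$. This value is allowed, because $0\le g(O_i)\le f(O_i)\le f(\OPT)\le8M$. The steps then behave as follows.
\begin{itemize}
\item In step $(p,0)$, Lemma~\ref{lem:cover} applies with $T=O_0$. The added set $B$ costs at most $c(O_0)/\ell+\cmax(O_0)$, and it increases $\E[f(R_\chi)]$ by $g(B)\ge v_{p,0}/(\ell+2)$.
\item In step $(p,i)$ with $i\ge1$, the item of $O_i$ is eligible. So an item of cost at most $c(O_i)$ is selected, and by Lemma~\ref{lem:slot} it increases $\E[f(R_\chi)]$ by at least $v_{p,i}/\ell\ge v_{p,i}/(\ell+2)$.
\end{itemize}
Each final set $R_\chi$ is the union of $\ell$ covering sets and one item for each slot $i$, namely the item of step $(\chi_i,i)$. Adding their costs proves~(2).

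For (1), let $R^p_\chi$ denote the sets after phase $p$, and let $\Phi_p=\E[f(R^p_\chi)]$, with $\Phi_0=0$. The sets only grow, so $v_{p,i}\ge\E[f(O_i\mid R^p_\chi)]-\delta$. Put $A=(1-2/\ell)f(\OPT)$. Summing the gains of phase $p$ gives
\[
(\ell+2)(\Phi_p-\Phi_{p-1})
\ge\sum_{i=0}^k\E\big[f(O_i\mid R^p_\chi)\big]-(k+1)\delta
\ge f(O)-\Phi_p-(k+1)\delta
\ge A-\Phi_p .
\]
The second inequality uses~\eqref{eq:sub} and monotonicity. The third uses Lemma~\ref{lem:reference} and $(k+1)\delta\le M/\ell\le f(\OPT)/\ell$. Rearranging, we get $A-\Phi_p\le\big(1-\frac1{\ell+3}\big)(A-\Phi_{p-1})$. Since $e^{-x}$ is $1$-Lipschitz for $x\ge0$, it follows that
\[
A-\Phi_\ell\le e^{-\ell/(\ell+3)}A\le(1/e+3/\ell)\,A .
\]
Thus $\Phi_\ell\ge(1-1/e-3/\ell)(1-2/\ell)f(\OPT)\ge(1-1/e-5/\ell)f(\OPT)$, and $5/\ell\le\eps$.
\end{proof}

\section{Analysis of the final solution}
\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
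Algorithm~\ref{alg:main} records only feasible sets, and it tries the guess of Theorem~\ref{thm:random}. For that guess, property~(2) and Lemma~\ref{lem:reference} show that every $R_\chi$ is feasible. By property~(1), one of these sets has value at least $(1-1/e-\eps)f(\OPT)$. Section~\ref{sec:time} gives the running time.
\end{proof}

\appendix

\section{Omitted proofs}
\label{app:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:estimate}]
We reproduce the argument of~\cite[Section~3.1]{LFKK}. Start with $S=\emptyset$, pass once over $V$, and add $u$ to $S$ whenever $f(\{u\}\mid S)\ge c_u f(S)$. Let $M=f(S)/4$ for the final set $S$.

Every $u\notin S$ has $f(\{u\}\mid S)\le c_u f(S)$, so $f(\OPT)\le f(S)+c(\OPT)f(S)\le8M$.

If $S$ is feasible, then clearly $M\le f(\OPT)$. Otherwise, let $Y$ be the shortest suffix of $S$, in order of insertion, with $c(Y)>1$, and let $X=S\setminus Y$. The set $Y$ consists of one item and a feasible set, so $f(Y)\le2f(\OPT)$. The insertion rule gives $f(Y)\ge f(Y\mid X)\ge c(Y)f(X)\ge f(X)$. Hence $4M=f(S)\le f(X)+f(Y)\le4f(\OPT)$.
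\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reference}]
If $|\OPT|<\ell^2$, take $O=\OPT$ and $O_0=\emptyset$. Otherwise, divide the $\ell^2$ most expensive items of $\OPT$ into groups $G_1,\dots,G_\ell$ of size $\ell$, and let $O_0$ be the rest of $\OPT$. The numbers $f(G_j\mid G_1\cup\dots\cup G_{j-1})$ sum to at most $f(\OPT)$, so one of them is at most $f(\OPT)/\ell$. For this $j$, let $O=\OPT\setminus G_j$, and let the $k=\ell^2-\ell$ items of the other groups be the singletons. By~\eqref{eq:sub}, $f(\OPT)-f(O)=f(G_j\mid O)\le f(\OPT)/\ell$. Each item of $G_j$ costs at least $\cmax(O_0)$, so $c(O)+\ell\cdot\cmax(O_0)\le c(\OPT)\le1$.
\end{proof}

\end{document}
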